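\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ad}{ad}
\newcommand{\g}{\mathrm{g}}
\newcommand{\Obs}{\mathbf{Obs}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cJ}{\mathcal{J}}
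\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}

\title{Symmetries of All Orders of the Conformal Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the conformal symmetries of the conformal Laplacian, of any order, on any pseudo-Riemannian manifold of dimension at least~$3$. A conformal Killing $k$-tensor is the principal symbol of such a symmetry if and only if it passes $\lfloor (k+1)/2\rfloor$ successive obstructions. All of them are given by one closed formula in terms of Jacobi fields. We express the first obstruction through the Weyl and Cotton tensors, write out the case of order three, and classify the operators that commute with the Laplacian. Two families of examples show that, for every $k\geq 2$, none of the obstructions can be omitted. For $k=2$ the classification is that of Michel, Radoux and \v{S}ilhan.
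\end{abstract}

\section{Introduction}

Throughout the paper, $(M,\g)$ is a connected pseudo-Riemannian manifold of dimension $n\geq3$, and $\Delta_Y=\Delta-\frac{n-2}{4(n-1)}\Sc$, with $\Delta=\nabla^a\nabla_a$, is its conformal Laplacian. A differential operator $D$ is a \emph{conformal symmetry} of $\Delta_Y$ if
\begin{equation*}
\Delta_Y D=D'\Delta_Y
\end{equation*}
for some differential operator $D'$. The operators $B\Delta_Y$ are the trivial ones. We determine all conformal symmetries, with no restriction on their order or on the curvature.

The principal symbol of a conformal symmetry is a conformal Killing tensor. The problem is to decide which of these tensors occur, and to find the lower order terms. On flat space, Boyer, Kalnins and Miller~\cite{BKM} treated order two, and Eastwood~\cite{Eas} proved that every conformal Killing tensor occurs; see~\cite{Mic} for an approach by quantization. On curved manifolds, Carter~\cite{Car} found that Killing $2$-tensors can be obstructed. Michel, Radoux and \v{S}ilhan~\cite{MRS} then classified the conformal symmetries of order two: a conformal Killing $2$-tensor occurs exactly when a certain one-form, built from it and from the Weyl and Cotton tensors, is exact. Andersson, B\"ackdahl and Blue~\cite{ABB} obtained analogues for other field equations in dimension four. The dual problem, on conserved currents, appears in conformal higher spin theory~\cite{GT}; the explicit formulas of~\cite{BT} reach spin three, which corresponds again to order two. For order $k\geq3$, one necessary condition is announced without proof in \cite[Section~4.5]{MRS}, and the operators commuting with $\Delta$ are known in constant curvature~\cite{MSS}. We know of no earlier classification on general manifolds beyond order two.

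We use the geodesic Weyl quantization $\Op$ of Fulling~\cite{Ful} and of Derezi\'nski, Latosi\'nski and Siemssen~\cite{DLS}. Left multiplication by $\Delta_Y$ acts on symbols by a series $\Lambda_0+\Lambda_1+\Lambda_2+\cdots$, where $\Lambda_j$ changes the degree by $2-j$. We give this series in closed form. The key fact is that \emph{$\Lambda_j$ commutes with the trace for every $j\geq2$}. It allows us to eliminate $D'$ and all trace terms at once. On trace-free symbols of degree $k$, let $\delta$ be the divergence and put
\begin{equation*}
\bar\delta=\frac{\delta}{n+2k-2},\qquad \Obs_\ell=\Lambda_{2\ell+1}-\Lambda_{2\ell}\,\bar\delta .
\end{equation*}
Then $\Obs_0$ is the conformal Killing operator $\G$. Our main result, Theorem~\ref{main}, says that every conformal symmetry is, modulo a trivial one and in a unique way,
\begin{equation*}
D=\Op(K-\bar\delta K),\qquad K=K_k+K_{k-1}+\dots+K_0,
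\end{equation*}
where the $K_j$ are trace-free symbols of degree $j$, subject only to
\begin{equation*}
\G K_j+\Obs_1K_{j+2}+\Obs_2K_{j+4}+\dots=0,\qquad -1\leq j\leq k,\qquad K_{-1}=0.
\end{equation*}
So a conformal Killing tensor $K_k$ meets one obstruction at each \emph{level} $\ell$ with $1\leq\ell\leq(k+1)/2$, namely the equation with $j=k-2\ell$. Whether it passes a given level depends only on the conformal class. For every $k$ we reduce level one to an expression in the Weyl and Cotton tensors. This recovers the theorem of~\cite{MRS} for $k=2$, and establishes the condition announced there for $k\geq3$, up to the normalization of its coefficients.

One may ask whether the higher levels are consequences of the first. They are not. For every $k\geq2$ and every level $\ell$, we construct a conformal Killing $k$-tensor that passes all earlier levels and fails at level $\ell$. For $2\ell\leq k$ the examples are local, and they exist in every dimension $n\geq4$ and every signature. For $2\ell=k+1$ they have dimension $3k+1$. We do not know whether levels $\ell\geq2$ can obstruct in dimension three, nor the least dimension in which the level $2\ell=k+1$ can.

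The paper is organized as follows. Section~\ref{S2} introduces symbols and the quantization. Section~\ref{S3} gives the closed formula for the $\Lambda_j$ and proves the trace identity. Section~\ref{S4} contains the classification, the first obstruction, the case of order three and the commuting symmetries. The examples are in Section~\ref{S5}.

\section{Differential operators, symbols and quantization}\label{S2}

We use abstract indices. Products of operators are compositions, except that a derivative enclosed in parentheses acts only inside them.

\subsection{Basic objects}

Our curvature conventions are $[\nabla_a,\nabla_b]v^c=R_{ab}{}^c{}_dv^d$ and $\Ric_{bd}=R_{ab}{}^a{}_d$. The Weyl tensor $C$, the Schouten tensor $P$, its trace $J$ and the Cotton tensor $A$ satisfy
\begin{gather}
R_{abcd}=C_{abcd}+\g_{ac}P_{bd}+\g_{bd}P_{ac}-\g_{ad}P_{bc}-\g_{bc}P_{ad},\label{Rdec}\\
\Ric=(n-2)P+J\g,\qquad \Sc=2(n-1)J,\qquad A_{abc}=\nabla_bP_{ca}-\nabla_cP_{ba}.\notag
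\end{gather}

Let $\cD$ be the algebra of differential operators on functions. Let $\cS=\bigoplus\cS^k$ be the space of \emph{symbols}, that is, of fibrewise polynomial functions on $T^*M$. A symmetric tensor $S$ is identified with $S^{a_1\dots a_k}p_{a_1}\cdots p_{a_k}$, and $\nabla_a$ acts on its coefficients. With $\partial^a=\partial/\partial p_a$, we put
\begin{equation*}
H=p^ap_a,\qquad N=p_a\partial^a,\qquad \dd=p^a\nabla_a,\qquad \delta=\nabla_a\partial^a,\qquad \tau=\tfrac12\partial^a\partial_a .
\end{equation*}
The Poisson bracket with $H$ is $\{H,\cdot\}=2\dd$, and
\begin{equation*}
[\tau,H]=2N+n,\qquad [\tau,\dd]=\delta,\qquad [\tau,\delta]=0,\qquad [\delta,H]=2\dd .
\end{equation*}
The trace-free symbols form the space $\cT=\ker\tau=\bigoplus\cT^k$. One has $\cS=\cT\oplus H\cS$, and $\Pi_0$ denotes the projection onto $\cT$. For $K\in\cT^k$ we set
\begin{equation*}
\bar\delta K=\frac{\delta K}{n+2k-2}\in\cT^{k-1},\qquad \G K=\Pi_0\dd K=\dd K-H\bar\delta K\in\cT^{k+1}.
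\end{equation*}
The kernel $\cK^k$ of $\G$ in $\cT^k$ is the space of \emph{conformal Killing $k$-tensors}. It is finite-dimensional~\cite{BCEG}. A symbol $S\in\cS^k$ satisfies $\{H,S\}\in H\cS$ if and only if $\Pi_0S\in\cK^k$.

Most of our arguments apply to any operator
\begin{equation*}
L=\Delta+V,\qquad V\in C^\infty(M).
\end{equation*}
We write $\Delta_Y$ when the particular potential matters.

\subsection{The geodesic Weyl quantization}

For $z\in M$ and small $w\in T_zM$, put
\begin{equation*}
x=\exp_z(-w/2),\qquad y=\exp_z(w/2).
\end{equation*}
The map $(z,w)\mapsto(x,y)$ identifies a neighbourhood of the zero section of $TM$ with a neighbourhood of the diagonal of $M\times M$. Define its Jacobian $\cJ$ by $dx\,dy=\cJ\,dz\,dw$, all measures being those of the metric. For a symbol $S$ and a compactly supported function $F(z,w)$, let
\begin{equation*}
\langle S,F\rangle=\int_M\big(S(z,\partial_w)F\big)(z,0)\,dz .
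\end{equation*}

\begin{Definition}[\cite{DLS,Ful}]
The operator $\Op(S)\in\cD$ is defined by
\begin{equation*}
\int_M\psi\,\Op(S)\varphi=\big\langle S,\ \cJ^{1/2}\psi(x)\varphi(y)\big\rangle,\qquad \varphi,\psi\in C_c^\infty(M).
\end{equation*}
\end{Definition}

Integration by parts shows that, for $S\in\cS^k$, the operator $\Op(S)$ has order $k$ and principal symbol $S$. Hence $\Op\colon\cS\to\cD$ is a bijection. The map $w\mapsto-w$ exchanges $x$ and $y$ and preserves $\cJ$, so the formal adjoint is
\begin{equation}\label{adj}
\Op(S)^*=(-1)^k\Op(S),\qquad S\in\cS^k .
\end{equation}
We shall see in~\eqref{ab} that $\cJ=1-\frac16\Ric(w,w)+O(w^4)$. For $k\leq3$ this gives
\begin{equation}\label{Op3}
\Op(S)=2^{-k}\sum_{j=0}^k\binom kj\nabla_{a_1}\cdots\nabla_{a_j}S^{a_1\dots a_k}\nabla_{a_{j+1}}\cdots\nabla_{a_k}-\frac1{12}\Op\big(\Ric_{ab}\partial^a\partial^bS\big).
\end{equation}

\section{On particular natural operators on the symbol space}\label{S3}

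\subsection{Multiplication by the Laplacian}

Let $R_j$ be the endomorphism $(\nabla_w^jR)^a{}_{cbd}\,w^cw^d$ of $T_zM$. In a parallel frame along $t\mapsto\exp_z(tw)$, the Jacobi equation for $Y(t)=\sum Y_jt^j/j!$ reads
\begin{equation*}
Y_{j+2}=-\sum_{i=0}^j\binom ji R_iY_{j-i}.
\end{equation*}
Let $Y^{\rm h}$ and $Y^{\rm v}$ be the matrix solutions with $(Y_0,Y_1)=(1,0)$ and $(0,1)$ respectively. Put
\begin{equation}\label{M}
\mathsf M=\begin{pmatrix}Y^{\rm h}(-\frac12)&Y^{\rm v}(-\frac12)\\[2pt] Y^{\rm h}(\frac12)&Y^{\rm v}(\frac12)\end{pmatrix},\qquad
\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=\mathsf M^{-1}\begin{pmatrix}1\\0\end{pmatrix}.
\end{equation}
In the horizontal and vertical splitting of $TTM$, and after parallel transport to $z$, the matrix $\mathsf M$ is the differential of $(z,w)\mapsto(x,y)$. In particular $\cJ=\det\mathsf M$.

On $TM$, let $\nabla$ denote the horizontal derivative, and let $\dagger$ denote the formal adjoint for $dz\,dw$. Thus $\nabla^\dagger=-\nabla$ and $\partial_w^\dagger=-\partial_w$. Define
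\begin{gather}
X_a=\alpha^b{}_a\nabla_b+\beta^b{}_a\partial_{w^b},\qquad \tilde X_a=X_a-\tfrac12(X_a\log\det\mathsf M),\notag\\
\cL=-\g^{ab}\tilde X_a^\dagger\tilde X_b+V\big(\exp_z(-w/2)\big).\label{cL}
\end{gather}

\begin{Definition}\label{defLambda}
Expand the coefficients of $\cL$ in powers of $w$ and substitute
\begin{equation}\label{subst}
w^a\mapsto\partial^a,\qquad \partial_{w^a}\mapsto-p_a,\qquad \nabla_a\mapsto\nabla_a,
\end{equation}
keeping the order of the factors. The result is an operator $\Lambda=\sum_{j\geq0}\Lambda_j$ on $\cS$, where $\Lambda_j$ denotes the part that maps $\cS^k$ to $\cS^{k+2-j}$.
\end{Definition}

On a given symbol the sum is finite. Formulas \eqref{M}--\eqref{subst} give each $\Lambda_j$ as a universal expression in the curvature, $V$ and their derivatives, and no differential equation remains to be solved.

\begin{Proposition}\label{mult}
For all $S\in\cS$,
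\begin{equation*}
L\Op(S)=\Op\Big(\sum_j\Lambda_jS\Big),\qquad \Op(S)L=\Op\Big(\sum_j(-1)^j\Lambda_jS\Big).
\end{equation*}
\end{Proposition}

\begin{proof}
By \eqref{M}, the vector fields $X_a$ keep $y$ fixed and move $x$ along the frame obtained by parallel transport from $z$. Hence $\int F'\Delta_xF\,dx\,dy=-\int\g^{ab}(X_aF')(X_bF)\,\cJ\,dz\,dw$. Since $\tilde X_a=\cJ^{1/2}X_a\cJ^{-1/2}$, this means that
\begin{equation}\label{transplant}
\cL=\cJ^{1/2}L_x\cJ^{-1/2},
\end{equation}
where $L_x$ is $L$ acting on the variable $x$.

The pairing satisfies
\begin{equation*}
\langle S,w^aF\rangle=\langle\partial^aS,F\rangle,\qquad \langle S,\partial_{w^a}F\rangle=\langle p_aS,F\rangle,\qquad \langle S,\nabla_aF\rangle=-\langle\nabla_aS,F\rangle,
\end{equation*}
also for tensor-valued $S$ and $F$. So if \eqref{subst} turns an operator $\mathcal P$ into $\mathcal P^\sharp$, then $\langle S,\mathcal P^\dagger F\rangle=\langle\mathcal P^\sharp S,F\rangle$. As $\cL^\dagger=\cL$, we get
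\begin{equation*}
\int_M(L\psi)\Op(S)\varphi=\big\langle S,\cL\big(\cJ^{1/2}\psi(x)\varphi(y)\big)\big\rangle=\big\langle\Lambda S,\cJ^{1/2}\psi(x)\varphi(y)\big\rangle .
\end{equation*}
This is the first formula. The second follows by taking adjoints and using~\eqref{adj}.
\end{proof}

\subsection{The first terms}

Put $\rho^{ab}=R^a{}_c{}^b{}_d\,\partial^c\partial^d$, $\dot\rho^{ab}=(\nabla_eR^a{}_c{}^b{}_d)\,\partial^c\partial^d\partial^e$ and $\tilde V=V+\frac16\Sc$.

\begin{Lemma}\label{low}
We have $\Lambda_0=H$, $\Lambda_1=\dd$ and
\begin{gather*}
\Lambda_2=\tfrac14\Delta+\tfrac1{12}p_a\rho^{ab}p_b+\tilde V,\\
\Lambda_3=\tfrac1{12}\big(\nabla_a\rho^{ab}p_b+p_a\rho^{ab}\nabla_b\big)-\tfrac1{24}p_a\dot\rho^{ab}p_b-\tfrac12(\nabla_a\tilde V)\partial^a .
\end{gather*}
\end{Lemma}

\begin{proof}
Modulo $O(w^4)$ we have $Y^{\rm h}=1-\frac{t^2}2R_0-\frac{t^3}6R_1$ and $Y^{\rm v}=t-\frac{t^3}6R_0-\frac{t^4}{12}R_1$. To the same order,
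\begin{equation}\label{ab}
\alpha=\tfrac12\big(1+\tfrac18R_0-\tfrac1{96}R_1\big),\qquad \beta=-\big(1+\tfrac1{24}R_0-\tfrac1{48}R_1\big),\qquad \cJ=1-\tfrac16\Ric(w,w).
\end{equation}
The operators $\cL$ and $-\g^{ab}X_a^\dagger X_b$ are self-adjoint and have the same principal symbol. So they differ by a function, which is $\cL(1)$. By \eqref{transplant} and $\nabla^a\Ric_{ab}=\frac12\nabla_b\Sc$,
\begin{equation*}
\cL(1)=V(x)+\big(\partial_w-\tfrac12\nabla\big)^2\tfrac1{12}\Ric(w,w)+O(w^2)=\tilde V-\tfrac12w^a\nabla_a\tilde V+O(w^2).
\end{equation*}
Omitting the terms that contribute only to $\Lambda_j$ with $j\geq4$, we also have
\begin{equation*}
-\g^{ab}X_a^\dagger X_b=\partial_w\big(1+\tfrac1{12}R_0-\tfrac1{24}R_1\big)\partial_w-\tfrac12\nabla\big(1+\tfrac16R_0\big)\partial_w-\tfrac12\partial_w\big(1+\tfrac16R_0\big)\nabla+\tfrac14\nabla^a\nabla_a .
\end{equation*}
It remains to apply~\eqref{subst}.
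\end{proof}

\subsection{The trace identity}

\begin{Proposition}\label{trace}
We have $[\tau,\Lambda]=2N+n+\delta$. Equivalently, $[\tau,\Lambda_j]=0$ for all $j\geq2$.
\end{Proposition}

\begin{proof}
Let $\sigma=\frac12\g(w,w)$. As a function of $(x,y)$, it is half the squared geodesic distance, and \eqref{subst} turns it into $\tau$. The commutator $[\cL,\sigma]$ is a skew-adjoint operator of order one. By \eqref{transplant}, its principal part is $2\xi$, where $\xi$ is the gradient of $\sigma$ in the variable $x$. Therefore $[\cL,\sigma]=2\xi+(\operatorname{div}\xi)$, the divergence being taken for $dz\,dw$.

By the Gauss lemma, $\xi$ fixes $y$ and moves $x$ along the geodesic through $x$ and $y$, with velocity the parallel transport of $-w$. The midpoint then has velocity $-w/2$, and $w$ has covariant derivative $w$. So
\begin{equation*}
\xi=w^a\partial_{w^a}-\tfrac12w^a\nabla_a,\qquad \operatorname{div}\xi=n .
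\end{equation*}
Applying \eqref{subst} gives $[\Lambda,\tau]=-2\partial^ap_a-\delta+n=-(2N+n+\delta)$. The terms $\Lambda_0=H$ and $\Lambda_1=\dd$ account for the whole of this commutator.
\end{proof}

\begin{Definition}
The \emph{obstruction operators} are
\begin{equation*}
\Obs_\ell=\Lambda_{2\ell+1}-\Lambda_{2\ell}\,\bar\delta\colon\ \cT^k\longrightarrow\cT^{k+1-2\ell},\qquad \ell\geq0 .
\end{equation*}
\end{Definition}

We have $\Obs_0=\G$. For $\ell\geq1$, the values are trace-free by Proposition~\ref{trace}.

\section{Classification of the symmetries of $\Delta_Y$}\label{S4}

\subsection{The algebra of conformal symmetries}

Let $\mathcal A=\{D\in\cD\mid LD\in\cD L\}$ be the algebra of conformal symmetries of $L$, and let $\mathcal A^k$ consist of its elements of order at most $k$. Put $\cN=\Op(\cT)$. From $\cS=\cT\oplus H\cS$ we get, by induction on the order,
\begin{equation}\label{split}
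\cD=\cN\oplus\cD L,
\end{equation}
and the projection onto $\cN$ does not increase the order.

\begin{Definition}
The \emph{defect} $E(D)$ of $D\in\cD$ is the component of $LD$ in $\cN$.
\end{Definition}

The defect depends only on $D$ modulo $\cD L$, and it vanishes exactly on $\mathcal A$. Its order is the least order of $LD-D'L$ as $D'$ ranges over $\cD$.

Recall that a change of metric $\hat\g=e^{2\Upsilon}\g$ gives $\widehat{\Delta_Y}=e^{-\frac{n+2}2\Upsilon}\Delta_Ye^{\frac{n-2}2\Upsilon}$, and that $D$ then corresponds to $\hat D=e^{-\frac{n-2}2\Upsilon}De^{\frac{n-2}2\Upsilon}$.

\begin{Proposition}\label{conf}
The space $\cN$ depends only on the conformal class of $\g$, and it is stable under left and right multiplication by functions. Hence, for $L=\Delta_Y$, the splitting~\eqref{split} and the defect are conformally invariant: $\hat E(\hat D)=e^{-\frac{n+2}2\Upsilon}E(D)e^{\frac{n-2}2\Upsilon}$.
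\end{Proposition}

\begin{proof}
Since $\langle S,\sigma F\rangle=\langle\tau S,F\rangle$, an operator lies in $\cN$ if and only if its Schwartz kernel is annihilated by multiplication by $\sigma$. This gives the stability under multiplication.

For the invariance, it is enough to show that $\hat\sigma=u\sigma$, with $u$ invertible, as Taylor series along the diagonal. Fix $y$ and use $\g$-normal coordinates $v$ centred at $y$. The function $\hat\sigma$ solves $|\nabla\hat\sigma|^2_\g=2e^{2\Upsilon}\hat\sigma$ and has leading term $e^{2\Upsilon(y)}\sigma$. These two facts determine its Taylor series, because the term of degree $j\geq3$ enters the equation with the factor $2(j-1)e^{2\Upsilon(y)}$. On the other hand, $u\sigma$ solves the same equation as soon as
\begin{equation*}
u+v\cdot\partial_vu+\frac{\sigma|\nabla u|^2}{2u}=e^{2\Upsilon}.
\end{equation*}
This equation is solved degree by degree, smoothly in $y$, starting from $u(0)=e^{2\Upsilon(y)}$.
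\end{proof}

\subsection{Conformal symmetries of arbitrary order}

For $K\in\cT$, not necessarily homogeneous, put
\begin{equation*}
D_K=\Op(K-\bar\delta K),\qquad D'_K=\Op(K+\bar\delta K).
\end{equation*}

\begin{Theorem}\label{main}
Let $L=\Delta+V$ on a pseudo-Riemannian manifold of dimension $n\geq3$, for instance $L=\Delta_Y$.
\begin{enumerate}
\item[$(i)$] For all $K\in\cT$,
\begin{equation}\label{master}
E(D_K)=LD_K-D'_KL=2\Op\Big(\sum_{\ell\geq0}\Obs_\ell K\Big).
\end{equation}
\item[$(ii)$] For every $k\geq0$, the map $K\mapsto D_K$ induces an isomorphism onto $\mathcal A^k/(\mathcal A^k\cap\cD L)$ from the space of sums $K=K_k+\dots+K_0$, with $K_j\in\cT^j$, that satisfy
\begin{equation}\label{system}
\G K_j+\sum_{\ell\geq1}\Obs_\ell K_{j+2\ell}=0,\qquad -1\leq j\leq k .
\end{equation}
Here $K_j=0$ for $j=-1$ and for $j>k$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Write $\Lambda_{\rm ev}$ and $\Lambda_{\rm odd}$ for the sums of the $\Lambda_j$ over even and odd $j$. By Proposition~\ref{mult}, the operator $LD_K-D'_KL$ is the quantization of
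\begin{equation*}
(\Lambda_{\rm ev}+\Lambda_{\rm odd})(K-\bar\delta K)-(\Lambda_{\rm ev}-\Lambda_{\rm odd})(K+\bar\delta K)=2\big(\Lambda_{\rm odd}-\Lambda_{\rm ev}\bar\delta\big)K=2\sum_\ell\Obs_\ell K .
\end{equation*}
This symbol is trace-free by Proposition~\ref{trace}. So the operator lies in $\cN$, and it is the defect of $D_K$. This proves $(i)$.

The map $K\mapsto K-\bar\delta K$ is a bijection of $\cT$ that preserves the term of highest degree. By \eqref{split}, every operator of order at most $k$ is therefore congruent modulo $\cD L$ to $D_K$ for a unique $K$, and this $K$ has degree at most $k$. The operator is a conformal symmetry if and only if $E(D_K)=0$. By $(i)$, the component of degree $j+1$ of this condition is~\eqref{system}.
\end{proof}

The system~\eqref{system} splits into two independent systems, one for even $j$ and one for odd $j$. So only $K_{k-2},K_{k-4},\dots$ matter when we try to complete a given $K_k$.

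\begin{Definition}
For fixed $k$, the equation~\eqref{system} with $j=k-2\ell$ has \emph{level} $\ell$, where $0\leq\ell\leq(k+1)/2$. A tensor $K_k\in\cK^k$ \emph{passes level $\ell$} if there exist $K_{k-2},K_{k-4},\dots$ that solve all the equations of level at most $\ell$.
\end{Definition}

\begin{Corollary}\label{levels}
A tensor $K\in\cK^k$ passes level $\ell$ if and only if some operator of order $k$, with principal symbol $K$ modulo $H$, has a defect of order at most $k-2\ell$. For $L=\Delta_Y$, this property is conformally invariant. The tensor $K$ is the principal symbol of a conformal symmetry if and only if it passes level $\lfloor(k+1)/2\rfloor$.
\end{Corollary}

\begin{proof}
By \eqref{master}, the equations of level at most $\ell$ express the vanishing of the components of degrees $k+1,k-1,\dots,k+1-2\ell$ of the defect. The components of the other parity vanish if we take $K_{k-1}=K_{k-3}=\dots=0$. The invariance follows from Proposition~\ref{conf}.
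\end{proof}

Here an operator of negative order is zero. Note that the individual operators $\Obs_\ell$ do depend on the metric within the conformal class, because the coordinates $K_j$ on $\cN$ do.

\subsection{The first obstruction}

We now take $L=\Delta_Y$. On $\cT^k$, with $q=n+2k-2$, define
\begin{align*}
\W=\Pi_0\Big(&\frac{q-4}{6(q-1)}\,p^aC_{acbd}\,\partial^c\partial^d\nabla^b-\frac1{3q}\,p^ap^bC_{acbd}\,\partial^c\partial^d\delta\\
&-\frac{q+2}{24(q-1)}\,p^ap^b(\nabla_eC_{acbd})\,\partial^c\partial^d\partial^e+\frac{(k-2)(q+2)+6(n-2)}{12(q-1)}\,p^aA_{cda}\,\partial^c\partial^d\Big),\\
\Z={}&\frac{q-4}{8q(q-1)}\,\delta^2+\frac{(q-4)(q+2)}{24(q-1)}\,P_{cd}\,\partial^c\partial^d .
\end{align*}

\begin{Theorem}\label{first}
For all $k\geq1$ and $K\in\cK^k$, we have $\Obs_1K=\W K+\G\Z K$. Hence $K$ passes level one if and only if $\W K\in\G(\cT^{k-2})$.
\end{Theorem}

\begin{proof}
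Write $\equiv$ for equality modulo $H\cS$, and introduce the operators
\begin{gather*}
\Gamma=p^aR_{acbd}\partial^c\partial^d\nabla^b,\qquad \Psi=p^ap^bR_{acbd}\partial^c\partial^d,\qquad \Xi=p^ap^b(\nabla_eR_{acbd})\partial^c\partial^d\partial^e,\\
\mathsf r=p^a\Ric_{ac}\partial^c,\qquad \mathsf h=\Ric_{ac}\partial^c\nabla^a,\qquad \mathsf s=(\nabla_c\Sc)\partial^c,\\
\mathsf a=p^a(\nabla_a\Ric_{cd})\partial^c\partial^d,\qquad \mathsf b=p^a(\nabla_c\Ric_{ad})\partial^c\partial^d .
\end{gather*}
The Ricci identity, together with $\nabla^bR_{acbd}=\nabla_a\Ric_{cd}-\nabla_c\Ric_{ad}$, gives
\begin{gather*}
\Delta':=[\delta,\dd]=\Delta+\mathsf r-\Psi,\qquad [\delta,\Delta]=\mathsf h+\tfrac12\mathsf s-2\Gamma-\mathsf a+\mathsf b,\\
[\delta,\mathsf r]=\mathsf h+\tfrac12\mathsf s+\mathsf b,\qquad [\delta,\Psi]=2\Gamma+2\mathsf a-2\mathsf b+\Xi .
\end{gather*}
Thus $[\delta,\Delta']=2\mathsf h+\mathsf s-4\Gamma-3\mathsf a+4\mathsf b-\Xi$. Moving all factors $p$ to the left in Lemma~\ref{low}, we find
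\begin{equation*}
\Lambda_2=\tfrac14\Delta'+\tfrac13(\Psi-\mathsf r)+\tilde V,\qquad
\Lambda_3=\tfrac16\Gamma-\tfrac1{12}\mathsf h+\tfrac1{24}(\mathsf a-\mathsf s-\Xi)-\tfrac12(\nabla_c\tilde V)\partial^c,
\end{equation*}
where now $\tilde V=\frac{4-n}6J$.

Put $e=q-1$ and $c=\frac{q-4}{6e}$. Applying $\delta^2$ to the conformal Killing equation $q\,\dd K=H\delta K$ gives
\begin{equation*}
2e\,\Delta'\delta K\equiv-(q-4)\,\dd\delta^2K-q\,[\delta,\Delta']K .
\end{equation*}
We use this to eliminate $\Delta'$ from $\Obs_1K=\Lambda_3K-\frac1q\Lambda_2\delta K$. The result is
\begin{align}
\Obs_1K\equiv\Big(&\frac{q-4}{8qe}\,\dd\delta^2+c\big(\Gamma-\tfrac12\mathsf h-\tfrac14\mathsf s\big)-\frac{q+2}{24e}\,\Xi+\frac{e-9}{24e}\,\mathsf a+\frac1{2e}\,\mathsf b\notag\\
&-\tfrac12(\nabla_c\tilde V)\partial^c+\frac1q\big(\tfrac13(\mathsf r-\Psi)-\tilde V\big)\delta\Big)K.\label{step}
\end{align}

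Next we insert~\eqref{Rdec}. A subscript $C$ means that $R$ is replaced by $C$, and a subscript $P$ that $\Ric$ is replaced by $P$. Let $\mathsf P=P_{cd}\partial^c\partial^d$, $\mathsf y=p^a\mathsf P\nabla_a$ and $\mathsf j=(\nabla_cJ)\partial^c$. On $\cT^k$,
\begin{gather*}
\Gamma\equiv\Gamma_C+\mathsf y-(k-1)\mathsf h_P-\mathsf r_P\delta,\qquad \Psi\delta\equiv\Psi_C\delta-2(k-2)\mathsf r_P\delta,\qquad \Xi\equiv\Xi_C-2(k-2)\mathsf b_P,\\
\mathsf r\delta=(n-2)\mathsf r_P\delta+(k-1)J\delta,\qquad \mathsf h=(n-2)\mathsf h_P+J\delta,\qquad \mathsf s=2(n-1)\mathsf j,\\
\mathsf a=(n-2)\mathsf a_P,\qquad \mathsf b=(n-2)\mathsf b_P+(k-1)\mathsf j .
\end{gather*}
In \eqref{step}, the Weyl terms are the first three terms of $\W$, and the terms in $\mathsf j$ cancel. The terms containing $P$ or $J$ undifferentiated add up to
\begin{equation*}
c\,\mathsf yK+\frac{c(q-2)}4\Big(-2\mathsf h_P+\frac1q(4\mathsf r_P+2J)\delta\Big)K .
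\end{equation*}
Applying $\mathsf P$ to the conformal Killing equation gives $q(\mathsf y+2\mathsf h_P)K\equiv(4\mathsf r_P+2J)\delta K$. So this sum is congruent to
\begin{equation*}
\frac{c(q+2)}4\,\mathsf yK=\frac{(q-4)(q+2)}{24e}\,(\dd\mathsf P-\mathsf a_P)K .
\end{equation*}
The total coefficients of $\mathsf b_P$ and $\mathsf a_P$ are then
\begin{equation*}
\frac{(k-2)(q+2)+6(n-2)}{12e}\qquad\text{and}\qquad\frac{(n-2)(e-9)-(q-4)(q+2)}{24e}.
\end{equation*}
These are opposite numbers, and $\mathsf b_P-\mathsf a_P=p^aA_{cda}\partial^c\partial^d$. We obtain $\Obs_1K\equiv\W K+\dd\Z K$, and we conclude by applying $\Pi_0$.
\end{proof}

For $k=1$ we get $\Obs_1K=0$, so every conformal Killing vector field gives a conformal symmetry. For $k=2$ we get
\begin{equation*}
2\W K=\frac{2(n-2)}{3(n+1)}\,p^a\big(C_{acbd}\nabla^bK^{cd}+3A_{cda}K^{cd}\big).
\end{equation*}
Up to an overall sign this is the obstruction of~\cite{MRS}. As $\G f=p^a\nabla_af$ on functions, Theorem~\ref{first} says that $K$ is the symbol of a conformal symmetry exactly when this one-form is exact. This is the criterion of \cite[Theorem~4.8]{MRS}.

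\begin{Remark}
For $k\geq3$, let $\mathbf F_1$ and $\mathbf F_2$ be the conformally invariant operators of \cite[Proposition~3.2]{MRS}. A comparison of coefficients gives
\begin{equation*}
-2\W=\frac{k(k-1)(n+2k-6)}{3(n+2k-3)}\,\mathbf F_1+\frac{k(k-1)(k-2)(n+2k)}{12(n+2k-2)(n+2k-3)}\,\mathbf F_2 .
\end{equation*}
In particular $\W$ is conformally invariant. This is the combination announced in \cite[Section~4.5]{MRS}, except for the overall sign and a factor $n+2k-2$ in the first coefficient. That factor is already needed for agreement with the case $k=2$ of~\cite{MRS}.
\end{Remark}

\subsection{Third order conformal symmetries}

In order three the whole classification can be written in tensor form.

\begin{Theorem}\label{third}
A conformal Killing $3$-tensor $K$ is the principal symbol of a conformal symmetry of $\Delta_Y$ if and only if the following two conditions hold.
\begin{enumerate}
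\item[$(i)$] There is a vector field $X$ for which the symmetric trace-free part of
\begin{align*}
\nabla_aX_b&+\frac n{n+3}\,C_{aced}\nabla^eK^{cd}{}_b-\frac2{n+4}\,C_{acbd}\nabla_eK^{cde}\\
&-\frac{n+6}{4(n+3)}\,(\nabla_eC_{acbd})K^{cde}+\frac{7n-6}{2(n+3)}\,A_{cda}K^{cd}{}_b
\end{align*}
vanishes.
\item[$(ii)$] Put
\begin{equation*}
K_1^a=X^a-\frac{3n}{4(n+3)(n+4)}\nabla_c\nabla_dK^{acd}-\frac{n(n+6)}{4(n+3)}P_{cd}K^{acd},
\end{equation*}
and let $D^{\pm}=\Op\big(K+K_1\pm\frac1{n+4}\delta K\pm\frac1n\delta K_1\big)$, with $\Op$ given by~\eqref{Op3}. Then
\begin{equation*}
\Delta_Y(D^-1)=D^+(\Delta_Y1).
\end{equation*}
\end{enumerate}
Condition $(ii)$ does not depend on the choice of $X$ in $(i)$. When both conditions hold, the conformal symmetries with principal symbol $K$ are the elements of $D^-+\mathcal A^2$.
\end{Theorem}

\begin{proof}
We have $K_1=X-\Z K$. By Theorem~\ref{first}, the equation of level one is $\G X+\W K=0$, which is $(i)$. When it holds, \eqref{master} shows that $\Delta_YD^--D^+\Delta_Y$ is multiplication by a function. This function is the value of the operator on the constant $1$, so the equation of level two is $(ii)$. Two choices of $X$ differ by a conformal Killing vector field, which has defect zero.
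\end{proof}

\subsection{Commuting symmetries}

The same operators describe the commutant of $L$. In order two, and for $L=\Delta_Y$, it was determined in \cite[Theorem~4.11]{MRS}.

\begin{Theorem}
The operators of order at most $k$ that commute with $L=\Delta+V$ are exactly the operators $\Op(S_k+\dots+S_0)$, with $S_j\in\cS^j$, such that
\begin{equation*}
\dd S_j+\sum_{\ell\geq1}\Lambda_{2\ell+1}S_{j+2\ell}=0,\qquad -1\leq j\leq k,
\end{equation*}
where $S_j=0$ for $j=-1$ and for $j>k$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{mult}, $[L,\Op(S)]=2\Op(\Lambda_{\rm odd}S)$.
\end{proof}

\section{Examples of obstructions at every level}\label{S5}

We now show that, for $\Delta_Y$ and $k\geq2$, no level can be removed from~\eqref{system}.

\begin{Theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item[$(i)$] For every $n\geq4$ and every signature, there is a metric on $\R^n$ with the following property. Whenever $2\leq2\ell\leq k$, it has a conformal Killing $k$-tensor that passes level $\ell-1$ and that passes level $\ell$ on no nonempty open subset.
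\item[$(ii)$] For $\ell\geq2$ and $k=2\ell-1$, there is a pseudo-Riemannian manifold of dimension $3k+1$ with a conformal Killing $k$-tensor that passes level $\ell-1$ but not level $\ell$.
\end{enumerate}
\end{Theorem}

Both metrics are Eisenhart lifts of mechanical systems, a standard source of Killing tensors of high rank; see~\cite{GHKW}. In this section we choose new coordinates, and a constant coefficient operator is denoted by the same letter as its symbol.

\subsection{An example from the Kepler problem}

We prove part $(i)$. Replacing $\g$ by $-\g$ if necessary, we may assume that the signature has at least two plus signs. With suitable signs $\varepsilon_j$ and $\varepsilon$, take
\begin{equation*}
\g=dt^2+ds^2+e^{-2s}\sum_{j=1}^{n-3}\varepsilon_j\,dy_j^2+\varepsilon e^{-s}dz^2 .
\end{equation*}
Let $m$, $p$, $\eta_j$, $\zeta$ be the momenta of $t$, $s$, $y_j$, $z$. Put $\mu_1=\sum\varepsilon_j\eta_j^2$, $\mu_2=\varepsilon\zeta^2$ and $U=e^{2s}\mu_1+e^s\mu_2$, so that $H=m^2+p^2+U$. With $\nu=n-\frac52$, the volume density is $e^{-\nu s}$ and $\Sc=-(\nu^2+n-\frac{11}4)$. Hence
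\begin{equation*}
L:=e^{-\nu s/2}\Delta_Ye^{\nu s/2}=L_0+\kappa,\qquad L_0=\partial_t^2+\partial_s^2+U,\qquad \kappa=\frac{n-3}{16(n-1)}\neq0 .
\end{equation*}
This conjugation changes neither principal symbols nor orders of defects, so we work with $L$. We allow complex coefficients.

In the polar coordinates $(e^s,t)$, the operator $e^{-2s}L_0$ is a planar Kepler Hamiltonian, and $\kappa$ adds an inverse square potential. The classical Runge--Lenz vector gives the operator
\begin{equation*}
\hat a=e^{it}\big((1-2im)e^{-s}(\partial_s+im)+\mu_2\big),\qquad\text{with symbol}\quad a=e^{it}\big(\mu_2-2ime^{-s}(p+im)\big).
\end{equation*}
It is a conformal symmetry of $L_0$. Indeed, $L_0e^{it}=e^{it}L_1$ with $L_1=L_0-(1-2im)$, and modulo $\cD L_0$ we have
\begin{equation*}
L_1e^{-s}(\partial_s+im)=e^{-s}\big(L_0-2(\partial_s-im)\big)(\partial_s+im)\equiv e^{-s}(2U-U')=\mu_2 .
\end{equation*}
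We also note that $a\bar a\equiv\mu_2^2-4m^2\mu_1$ modulo $H$.

We shall use formal operators. Let $\cR$ be the algebra of series $\sum_{j\leq j_0}S_j$, where $S_j$ is homogeneous of degree $j$ in the momenta and is a finite sum of terms
\begin{equation*}
e^{i\lambda t}\cdot(\text{monomial in }t,y,z,p)\cdot f(s)\cdot F(m,\eta,\zeta).
\end{equation*}
Here $\lambda\in\mathbb Z$, $f$ is smooth on a fixed interval, and $F$ is a homogeneous rational function. The product $\circ$ is the usual composition of full symbols in coordinates, with derivatives written to the right.

Call an element \emph{reduced} if it has degree at most one in $p$. Since $L$ is monic of degree two in $p$, every class modulo $\cR\circ L$ has a unique reduced representative, and this representative has least order in the class. The same holds for $L_0$, and for differential operators in place of $\cR$. In this subsection, the defect of $D$ means the reduced representative of $L\circ D$; for differential operators it has the same order as $E(D)$. We call a homogeneous $S$ an \emph{integral} if $\{H,S\}\equiv0$ modulo $H$. If $D$ has order $j$ and its defect has order at most $j$, then its principal symbol is an integral.

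Put
\begin{equation*}
\tilde m=m(1+\kappa m^{-2})^{1/2}=m+\frac\kappa{2m}+\cdots,\qquad \Omega=\exp\big(t(\tilde m-m)\big)=1+\frac{\kappa t}{2m}+\cdots\in\cR,
\end{equation*}
and write $S^\Omega=\Omega^{-1}\circ S\circ\Omega$. As $m\circ\Omega=m\Omega+\partial_t\Omega=\Omega\circ\tilde m$, we have $m^\Omega=\tilde m$ and $L_0^\Omega=L$. Thus $S\mapsto S^\Omega$ takes conformal symmetries of $L_0$ in $\cR$ to conformal symmetries of $L$. It preserves principal symbols and reduced elements.

\begin{Lemma}\label{lift}
Let $S\in\cR$ be a nonzero reduced integral, all of whose terms have $\lambda=1$. Then $S$ is the principal symbol of a reduced $\hat S\in\cR$ such that $L_0\circ\hat S\in\cR\circ L_0$ and $[m,\hat S]=i\hat S$.
\end{Lemma}

\begin{proof}
We compute modulo $H$. Then $a$ is invertible, and $S/a$ is an integral which is polynomial in $t,y,z$. The vector fields
\begin{equation*}
T_1=\partial_s+\sum_jy_j\partial_{y_j}+\tfrac12z\partial_z,\qquad T_j=\varepsilon_1y_1\partial_{y_j}-\varepsilon_jy_j\partial_{y_1}\quad(2\leq j\leq n-3)
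\end{equation*}
commute with $L_0$ and with $m$. Since $\eta_1$ and $\mu_1$ are invertible, their symbols can replace $y_1,\dots,y_{n-3}$ as polynomial variables. So $S/a$ is a polynomial in the $T_j$, whose coefficients are integrals independent of $y$. We claim that these coefficients are functions $F(m,\eta,\zeta)$. Granting this, we take for $\hat S$ the reduction of the corresponding sum of operators $\hat a\circ F\circ T_{j_1}\circ T_{j_2}\circ\cdots$.

To prove the claim, consider first an integral $\alpha t+\beta z+b_0+b_1p$. Here $\alpha,\beta$ are functions of $(m,\eta,\zeta)$, and $b_0,b_1$ are functions of $(s,m,\eta,\zeta)$. With a prime for $\partial_s$, the condition of being an integral reads
\begin{equation*}
b_0'=0,\qquad 2(m^2+U)b_1'+U'b_1=2\alpha m+2\varepsilon\beta\zeta e^s .
\end{equation*}
After clearing denominators, we may assume that everything is polynomial in the momenta. By descending induction on the power of $m$, the second equation shows that $b_1$ is a polynomial in $s$ and $e^s$. Suppose $b_1\neq0$, and let $f(s)e^{js}$ be its top term in $e^s$. The left-hand side then has the top term $2\mu_1\big(f'+(j+1)f\big)e^{(j+2)s}\neq0$, which is absent on the right. Hence $b_1=0$, and then $\alpha=\beta=0$.

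In particular, an integral independent of $t,y,z$ is a function of $(m,\eta,\zeta)$. Now suppose that an integral independent of $y$ has positive degree in $(t,z)$. The derivatives $\partial_t$ and $\partial_z$ preserve integrals, so we may assume that this degree is one. Its coefficients $\alpha,\beta$ are then integrals independent of $t,y,z$, and we have just shown that they vanish. This contradiction proves the claim.
\end{proof}

\begin{Proposition}
For $2\leq2\ell\leq k$, the trace-free part of $K=\eta_1^{k-2\ell}m^{2\ell-2}a$ passes level $\ell-1$, and it passes level $\ell$ on no nonempty open subset.
\end{Proposition}

\begin{proof}
The element $\big(\hat a\circ\eta_1^{k-2\ell}m^{2\ell-2}\big)^\Omega$ is a conformal symmetry of $L$ in $\cR$ with principal symbol $K$. The series $\Omega^{\pm1}$ involve only $t$ and $m$, so each drop of one in degree costs at most one power of $m$. The component of degree $k-j$ is therefore $m^{2\ell-2-j}$ times a polynomial in the momenta. The components with $j\leq2\ell-2$ form a differential operator on $\R^n$, and the remainder has order at most $k-2\ell+1$. So the defect of this differential operator has order at most $k-2(\ell-1)$. By Corollary~\ref{levels}, level $\ell-1$ is passed.

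Suppose now that level $\ell$ is passed on a product of open intervals. Consider there the reduced differential operators of order at most $k$ whose defect has order at most $k-2\ell$, modulo those of order less than $k-2\ell$. This space is finite-dimensional, because its graded pieces embed in the complexified spaces $\cK^j$. By assumption it contains an operator $D$ with principal symbol $K$. The translations in $t$, $y_j$, $z$ act on it by commutators, and $K$ is a joint eigenvector with eigenvalues $(i,0,\dots,0)$. Project $D$ onto the corresponding generalized eigenspace and discard its components of degree less than $k-2\ell$. We may thus assume that the coefficients of $D$ are $e^{it}$ times polynomials in $t,y,z$. In particular $D\in\cR$.

Apply Lemma~\ref{lift} to the principal symbol of $D$ and subtract the resulting $\hat S^\Omega$. This does not change the defect, so we can repeat the step as long as the order is at least $k-2\ell$. We arrive at
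\begin{equation*}
D=\hat S^\Omega+(\text{terms of order}<k-2\ell),
\end{equation*}
where $\hat S$ has principal symbol $K$ and $[m,\hat S]=i\hat S$.

Now $\ad m-i$ is the sum of the commuting operators $\ad\tilde m-i$ and $\ad(m-\tilde m)$. The first one annihilates $\hat S^\Omega$. The second one lowers the order by two and acts on principal symbols as $\frac\kappa{2m^2}\partial_t$. Hence the component of degree $k-2\ell$ of $(\ad m-i)^\ell D$ is
\begin{equation*}
\Big(\frac{i\kappa}{2m^2}\Big)^\ell K=\Big(\frac{i\kappa}2\Big)^\ell\,\frac{\eta_1^{k-2\ell}\,a}{m^2}.
\end{equation*}
This is not polynomial in the momenta, since $a=e^{it}\mu_2$ at $m=0$. But $(\ad m-i)^\ell D$ is a differential operator, a contradiction.
\end{proof}

To obtain a real tensor, take $\Pi_0\operatorname{Re}K$. It passes level $\ell-1$. If it passed level $\ell$ on an open set, then so would its derivative along the Killing field $\partial_t$, which is $-\Pi_0\operatorname{Im}K$, and hence so would $\Pi_0K$. This completes the proof of Theorem~\ref{sharp}\,$(i)$.

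\subsection{An example for the last level in odd order}

We prove part $(ii)$. Let $r=\ell-1$ and $M=\R^{2r+2}\times\mathbb T^{4r+2}$, so that $n=6r+4=3k+1$. The coordinates on $\R^{2r+2}$ are $x_0,\dots,x_{2r},u$. The momenta of the torus are $\eta_1,\dots,\eta_{2r}$, $\xi_1,\dots,\xi_{2r}$, $\zeta_1,\zeta_2$. Put
\begin{equation*}
h_0=\eta_1\eta_2+\eta_3\eta_4+\dots+\eta_{2r-1}\eta_{2r},\qquad h_j=\eta_j^2\quad(1\leq j\leq2r),\qquad \zeta_j'=\zeta_j+u\xi_j\quad(j=1,2),
\end{equation*}
and define the metric by
\begin{equation*}
H=p_u^2+\sum_{j=0}^{2r}p_{x_j}^2+Q,\qquad Q=\sum_{j=1}^{2r}\eta_j\xi_j+\sum_{j=0}^{2r}x_jh_j+\zeta_1'\zeta_2' .
\end{equation*}

The form $Q$ comes from $\sum\eta_j\xi_j+\zeta_1\zeta_2$ by a unipotent substitution, so its determinant is a nonzero constant. For such a metric over a Euclidean base, $\Sc=-\frac14\sum|\partial Q|^2$, where the sum runs over the coordinate derivatives of the base. The $\eta_j$, seen as vector fields, span a totally null space, so $|\partial_{x_j}Q|^2=0$. Moreover $\g(\xi_1,\xi_2)=-2x_0$ and $\g(\zeta_1',\zeta_2')=2$, while the $\zeta_j'$ are null and orthogonal to the $\xi_j$. So $\partial_uQ=\xi_1\zeta_2'+\xi_2\zeta_1'$ has $|\partial_uQ|^2=-4x_0$. Therefore $\Sc=x_0$. With $c=\frac{n-2}{4(n-1)}$, we obtain
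\begin{equation*}
[\partial_{x_j},\Delta_Y]=b_j,\qquad b_0=h_0-c,\qquad b_j=\eta_j^2\quad(j\geq1).
\end{equation*}

As $h_0^\ell$ has degree $2r+2$ in $2r$ variables, we can write $h_0^\ell=\sum_{j\geq1}a_j\eta_j^2$ with $a_j(\eta)$ homogeneous of degree $2r$. The operator
\begin{equation*}
D=\Big(\sum_{j=0}^rc^{r-j}h_0^j\Big)\partial_{x_0}-\sum_{j=1}^{2r}a_j\partial_{x_j}
\end{equation*}
has order $k=2r+1$ and satisfies
\begin{equation*}
[\Delta_Y,D]=-(h_0^\ell-c^\ell)+h_0^\ell=c^\ell .
\end{equation*}
Its principal symbol $K$ is thus a Killing tensor, and $\Pi_0K$ passes level $\ell-1$ by Corollary~\ref{levels}.

\begin{Proposition}
The tensor $\Pi_0K$ does not pass level $\ell$.
\end{Proposition}

\begin{proof}
Suppose that it does. Subtracting from $D$ a conformal symmetry with the same symbol modulo $H$, and rescaling, we find $K'\in\cT$ of degree at most $2r$ with $E(D_{K'})=1$. By \eqref{master}, this remains true if we keep only the components of odd degree of $K'$, and if we then average $K'$ over the torus. Put $D_1=D_{K'}$ and $B=D_{K'}-D'_{K'}$. These operators have orders at most $2r-1$ and $2r-2$, and
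\begin{equation*}
[\Delta_Y,D_1]+B\Delta_Y=1 .
\end{equation*}
Being invariant under the torus, they are polynomials in $\eta,\xi,\zeta$ whose coefficients are differential operators on $\R^{2r+2}$. Set $\xi=\zeta=0$. With $\Delta_0$ the Euclidean Laplacian of $\R^{2r+2}$, we get
\begin{equation}\label{null}
[\Delta_0,D_1]+B\Delta_0+\sum_{j=0}^{2r}b_j\big([x_j,D_1]+Bx_j\big)=1,
\end{equation}
and each $[x_j,D_1]+Bx_j$ has degree at most $2r-2$ in $\eta$.

The constant $1$ is not of the form $\sum b_jf_j$ with polynomials $f_j(\eta)$ of degree at most $2r-2$. Indeed, in the graded ring $\R[\eta]/(\eta_1^2,\dots,\eta_{2r}^2)$ the inverse of $b_0$ is $-\sum_{j=0}^rh_0^j/c^{j+1}$. It has a nonzero component of degree $2r$, since $h_0^r=r!\,\eta_1\cdots\eta_{2r}$ in this ring. So there is a linear form $\lambda$ on $\R[\eta]$ that vanishes on all such sums and has $\lambda(1)=1$. Applying it to \eqref{null} gives
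\begin{equation*}
[\Delta_0,\lambda(D_1)]+\lambda(B)\Delta_0=1 .
\end{equation*}
Thus $\lambda(D_1)$ has defect $1$ on Euclidean space of dimension $2r+2\geq4$.

By Eastwood's theorem~\cite{Eas}, every conformal Killing tensor on Euclidean space of dimension at least three is the principal symbol of a conformal symmetry. The principal symbol of an operator with defect $1$ is, modulo $H$, a conformal Killing tensor. We can therefore lower the order of such an operator by subtracting a conformal symmetry, and this leaves the defect unchanged. After finitely many steps we reach the zero operator, whose defect is $0$. This is a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{sharp}. For $k=3$ the last example has dimension $10$. By Theorem~\ref{third}, its defect $c^2$ cannot be removed on any open subset. So condition $(ii)$ of that theorem does not follow from condition $(i)$, even locally. For odd $k\geq5$ our proof uses the compactness of the torus, and we do not claim that the obstruction is local.

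\end{document}
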